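\documentclass[11pt]{amsart}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Prop}[Theorem]{Proposition}
\newtheorem{Def}[Theorem]{Definition}
\newtheorem{Rem}[Theorem]{Remark}

\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\dd}{\mathbf{d}}
\newcommand{\Lip}{\operatorname{Lip}}

\title[Lipschitz solutions with controlled volatility]{Lipschitz solutions of mean field games master equations with controlled and degenerate volatility}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We extend the Cauchy--Lipschitz theory of Bertucci, Lasry and Lions to master equations which are fully nonlinear in the Hessian of the value function. If the initial Hessian is Lipschitz in the state and the measure, there is a unique maximal solution with this regularity. We assume no uniform ellipticity, convexity, monotonicity or differentiability in the measure, and the common noise may depend on the state and the measure. We obtain a blow-up criterion and, for globally Lipschitz coefficients, the optimal lower bound on the blow-up rate. Before the maximal time, the underlying game has exactly one equilibrium. Examples show that H\"older data are not enough, and that the theory fails if players also control the volatility of the common noise.
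\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}
This paper deals with master equations of mean field games (MFG) in which players choose their volatility as well as their drift. Such an equation is fully nonlinear in the Hessian $D^2_xU$ of the value function, and it degenerates wherever players prefer to switch their noise off. We prove that it is nevertheless well posed for as long as $D^2_xU$ remains Lipschitz continuous.\\

We refer to \cite{LL,CDLL,CD} for the general theory of MFG and master equations. When only the drift is controlled, Bertucci, Lasry and Lions \cite{BLL} showed that an initial condition with a Lipschitz gradient generates a unique solution, which lasts until the Lipschitz constant of $\nabla_xU$ explodes. This has since been extended to other Wasserstein distances and other common noises \cite{BM}, and to games with a major player \cite{Me}. Section 4.4 of \cite{BLL} suggests that a controlled volatility could be treated with $D^2_xU$ in place of $\nabla_xU$, and leaves the question open.\\

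The closest results are those of Mou, Zhang and Zhou. They construct classical solutions of master equations with controlled volatility, globally in time for separable monotone data \cite{MZZ1} and on short time intervals without monotonicity \cite{MZZ2}. They use a forward-backward system for $(U,D_xU,D^2_xU)$, and their data have to be differentiable in the measure. Games with controlled volatility are also studied under monotonicity assumptions in \cite{CJK,JT}, at the level of equilibria. To our knowledge, no earlier result treats merely Lipschitz data, or a general degenerate nonlinearity.\\

Theorem \ref{thm:main} answers the question of \cite{BLL}, in any dimension and with common noise. The same statement covers the case of a controlled drift, where it allows state dependent noises and locally Lipschitz coefficients. It also gives a blow-up rate. Theorem \ref{thm:game} then shows that uniqueness holds among all equilibria of the game, without any regularity being asked of them.\\

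The difficulty is that the equation for $D^2_xU$ is quadratic in $D^3_xU$, and that no parabolic smoothing is available. We observe that ellipticity alone, through an inequality of Oleinik's type \cite{OR}, forces these terms to contain a factor of the volatility. Thanks to the symmetry of third derivatives, this is exactly the factor which a doubling of variables in the manner of \cite{IL} can absorb. The resulting estimate is inserted in a splitting scheme, an idea used for master equations in \cite{CCP}. The fixed point argument follows the outline of \cite[Section 4.2]{BLL}.\\

Section \ref{sec:main} states the main result and Section \ref{sec:proof} proves it. Section \ref{sec:game} deals with equilibria. Section \ref{sec:com} contains the examples of optimality.

\section{Fully nonlinear master equations}\label{sec:main}
\subsection{Setting and notation}
Functions on $\T^d=\R^d/(2\pi\mathbb{Z})^d$ are viewed as periodic functions on $\R^d$. The set $\cP$ of probability measures on $\T^d$ is equipped with the $2$-Wasserstein distance $\dd$, for which it is compact. Arrays carry the Euclidean norm, and $A:A'$ is the scalar product of matrices. For $W$ defined on $\T^d\times\cP$, $\Lip(W)$ is the least $L$ such that
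\[
|W(x,m)-W(x',m')|^2\le L^2\big(|x-x'|^2+\dd(m,m')^2\big).
\]

We fix $k\in\{1,2\}$. We set $Jv=Dv$ if $k=1$ (controlled drift) and $Jv=(Dv,D^2v)$ if $k=2$ (controlled drift and volatility), derivatives being taken in $x$. The values of $Jv$ are denoted by $q=p$ or $q=(p,M)$, with $M$ symmetric. We study
\be\label{ME}
\begin{aligned}
\partial_tU={}&F(x,JU,m)+\gamma\gamma^T:D^2_xU\\
&+\int\Big(B(y)\cdot D_mU+(\Sigma\Sigma^T+\Gamma\Gamma^T)(y):D_yD_mU\Big)m(dy)\\
&+2\int\gamma\,\Gamma(y)^T:D_xD_mU\,m(dy)+\iint\Gamma(y)\Gamma(y')^T:D^2_{mm}U\,m(dy)m(dy'),
\end{aligned}
\ee
with $U|_{t=0}=U_0$. Here $\gamma=\gamma(x,m)$, and $B(y)$ stands for $B(y,JU(t,y,m),m)$, and similarly for $\Sigma$ and $\Gamma$. The vector $B$ is the drift of the population. The matrices $\Sigma$ and $\Gamma$ are its idiosyncratic and common volatilities. As in \cite{BLL}, they need not be related to $F$.

A function of $(x,q,m)$ is called locally Lipschitz if it is Lipschitz on $\{|q|\le R\}$ for every $R$. We assume the following.
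\begin{itemize}
\item[(A1)] $F$ is continuous and of class $C^k$ in $(x,q)$. Its derivatives in $(x,q)$ of orders $1,\dots,k$ are locally Lipschitz in $(x,q,m)$.
\item[(A2)] If $k=2$, then $D_MF=\sigma\sigma^T$ for some locally Lipschitz matrix $\sigma(x,q,m)$.
\item[(A3)] $B$, $\Sigma$ and $\Gamma$ are locally Lipschitz.
\item[(A4)] $\gamma$ is of class $C^k$ in $x$, and $\Lip(D_x^j\gamma)<\infty$ for $0\le j\le k$.
\end{itemize}

\begin{Rem}
Under (A1), the condition $D_MF\ge0$ already implies that $(D_MF)^{1/2}$ is locally Lipschitz in $(x,q)$, see \cite[Theorem 5.2.3]{SV}. Beyond degenerate ellipticity, (A2) thus only restricts the dependence on $m$. It holds if $D_MF>0$, or if $D_MF\ge0$ does not depend on $m$. In a game it follows from (A3), since then $D_MF=\Sigma\Sigma^T$.
\end{Rem}

Let $W(t,x,m)$ be a continuous field with values in the $q$-space, and with $\Lip(W(t))$ bounded. Let $\beta,\beta^0$ be independent Brownian motions. Given $(t,x,m)$, consider for $s\in[0,t]$
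\be\label{sde}
\begin{aligned}
d\xi_s&=B\,ds+\sqrt2\,\Sigma\,d\beta_s+\sqrt2\,\Gamma\,d\beta^0_s,\qquad m_s=\mathrm{Law}(\xi_s\,|\,\beta^0),\\
dX_s&=\sqrt2\,\gamma(X_s,m_s)\,d\beta^0_s,\qquad X_0=x.
\end{aligned}
\ee
Here $B,\Sigma,\Gamma$ are evaluated at $(\xi_s,W(t-s,\xi_s,m_s),m_s)$, laws are projected on $\T^d$, and $\xi_0$ has law $m$ and is independent of $(\beta,\beta^0)$. The coefficients are bounded and Lipschitz. Hence \eqref{sde} has a unique strong solution, and $(X_s,m_s)$ is a Markov process whose law depends only on $(t,x,m)$, see \cite{CD,PW}. The operators
\[
P^W_{t,s}V(x,m)=\E\big[V(X_{t-s},m_{t-s})\big],\qquad 0\le s\le t,
\]
therefore satisfy the flow property $P^W_{t,s}P^W_{s,r}=P^W_{t,r}$.

\subsection{Main definition and result}
We write $F[V](x,m)=F(x,JV(x,m),m)$. Once $JU$ is replaced by $W$ in $B,\Sigma,\Gamma$, the integral form of \eqref{ME} is
\be\label{duhamel}
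U(t)=P^W_{t,0}U_0+\int_0^tP^W_{t,s}F[U(s)]\,ds.
\ee

\begin{Def}
A continuous function $U:[0,T)\times\T^d\times\cP\to\R$, of class $C^k$ in $x$, is a Lipschitz solution of \eqref{ME} if
\begin{itemize}
\item $\Lip(JU(t))$ is bounded on compact subsets of $[0,T)$,
\item \eqref{duhamel} holds for $t<T$ with $W=JU$.
\end{itemize}
\end{Def}
The continuity of $JU$ follows from \eqref{interp} below. For smooth $U$, It\^o's formula for conditional laws \cite{CD} shows that this definition is equivalent to \eqref{ME}.

\begin{Theorem}\label{thm:main}
Assume (A1)--(A4). Let $U_0$ be continuous, of class $C^k$ in $x$, with $\Lip(JU_0)<\infty$.
\begin{itemize}
\item There are $T^c\in(0,\infty]$ and a Lipschitz solution $U$ on $[0,T^c)$ such that every Lipschitz solution starting from $U_0$ is a restriction of $U$.
\item If $T^c<\infty$, then $\Lip(JU(t))\to\infty$ as $t\to T^c$. If moreover the functions in (A1)--(A3) which are required to be locally Lipschitz are globally Lipschitz, then, for some $c>0$ independent of $U_0$,
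\be\label{rate}
\max\big(1,\Lip(JU(t))\big)\ge\frac{c}{\sqrt{T^c-t}}\qquad\text{for all }t<T^c.
\ee
\item Let $U,U'$ be Lipschitz solutions with $\Lip(JU(t)),\Lip(JU'(t))\le L$ on $[0,T]$. Then $\|JU(t)-JU'(t)\|_\infty\le C\|JU(0)-JU'(0)\|_\infty$ on $[0,T]$, where $C$ depends only on $L$, $T$ and the coefficients.
\end{itemize}
\end{Theorem}

\begin{Rem}
The equations of \cite[Section 3]{BLL} correspond to $k=1$, $F=-H$ and constant $\Sigma,\Gamma,\gamma$. The individual noise of the player is then carried by columns of $\gamma$ for which $\Gamma$ vanishes, and \eqref{duhamel} is the formula by which $U$ is recovered there. As in \cite{BM}, we work with the $2$-Wasserstein distance instead of the $1$-Wasserstein distance, both in the assumptions and in the conclusion. The equation of \cite[Section 4.4]{BLL} corresponds, up to sign conventions, to $k=2$ and $B=\Gamma=\gamma=0$.
\end{Rem}

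\section{Construction of the solution}\label{sec:proof}
Let $c_d=\pi\sqrt d$. For $v\in C^k(\T^d)$, $Jv$ has mean zero, so $\|Jv\|_\infty\le c_d\Lip(Jv)$. Mollifying $v$ at scale $\delta\in(0,1]$ gives
\be\label{interp}
\|Jv\|_\infty\le C\big(\delta\Lip(Jv)+\delta^{-k-d/2}\|v\|_{L^2}\big).
\ee
We also use the seminorm $\cN(v)=\operatorname{ess\,sup}(|Jv|^2+|DJv|^2)^{1/2}$, which satisfies $\Lip(Jv)\le\cN(v)\le C\Lip(Jv)$.

Throughout the section we fix $L\ge1$ and set $R=3c_dL+1$. Let $K\ge1$ bound the Lipschitz constants in (A1)--(A4) on $\{|q|\le R\}$, the functions $D^j_x\gamma$, and the values of $B,\Sigma,\Gamma,D_xF$ at $q=0$. \emph{The constants $c,C$ depend only on $K$ and on the dimensions.} In the globally Lipschitz case they are thus independent of $L$.

We say that $v,v'\in C^k(\T^d)$ are \emph{$(\lambda,r)$-close} if
\[
|Jv(x)-Jv'(x')|^2\le\lambda\big(|x-x'|^2+r^2\big)\qquad\text{for all }x,x'\in\R^d.
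\]

\subsection{The case of a frozen measure}
\begin{Lemma}\label{lem:S}
Let $m\in\cP$ and $\Lip(Jv)\le2L$. On $[0,c/L^2]$, the problem
\[
\partial_tu=F(x,Ju,m),\qquad u(0)=v,
\]
has a unique solution $u(t)=S^m_tv$ with $\partial_tu,Ju$ continuous and $\Lip(Ju(t))\le3L$. If $(m',v')$ is another such pair, the following hold.
\begin{itemize}
\item[(a)] $\|S^m_tv-S^{m'}_tv'\|_\infty\le\|v-v'\|_\infty+t\sup_{x,|q|\le R}|F(x,q,m)-F(x,q,m')|$.
\item[(b)] Uniformly in $(v,m)$, as $h\to0$, $\|JS^m_hv-Jv\|_\infty\to0$ and $S^m_hv=v+hF(\cdot,Jv,m)+o(h)$.
\item[(c)] If $v,v'$ are $(\lambda,r)$-close, with $\lambda\in[L^2,4L^2]$ and $r\ge\dd(m,m')$, then $S^m_tv,S^{m'}_tv'$ are $(\lambda e^{CL^2t},r)$-close.
\item[(d)] $\cN(S^m_tv)^2\le\cN(v)^2+CL^4t$.
\end{itemize}
\end{Lemma}

\begin{proof}
\textbf{Step 1: Regularization.} Let $\kappa$ denote a mollifier supported in the unit ball, and let $\eta\in(0,1)$. We mollify $v$ in $x$ and $F$ in $z=(x,q)$ at scale $\eta$, and we add $\eta\Delta u$ to the right-hand side. The assumptions on $v,v'$ are preserved, by Jensen's inequality.

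The new diffusion matrix is $a=\eta I+(\sigma\sigma^T)*\kappa_\eta$, with $\sigma=0$ if $k=1$. It equals $\sigma_\eta\sigma_\eta^T$ for a matrix $\sigma_\eta$ with countably many columns. These are the columns of $\sqrt\eta I$, followed by the coefficients of $z'\mapsto\sigma(z-\eta z',m)$ in an orthonormal basis of $L^2(\kappa)$. By Parseval's identity, $\sigma_\eta$ is $K$-Lipschitz on $\{|q|\le3c_dL\}$. Until Step 4 we drop the index $\eta$.

For a symmetric matrix $\Xi$ we have
\[
\big(a(z')-a(z)\big):\Xi=\big(\sigma(z')-\sigma(z)\big):\Xi\big(\sigma(z')+\sigma(z)\big).
\]
Letting $z'\to z$ in a direction $\zeta$ gives
\be\label{oleinik}
|\partial_\zeta a:\Xi|\le2K|\zeta|\,|\Xi\sigma|.
\ee
When $k=2$, the left-hand side is $|D^2F[(0,0,\Xi),\zeta]|$, where $D^2F$ is the second derivative in $z$.

The regularized equation is smooth and strictly parabolic, with smooth periodic data. It has a smooth solution on a maximal time interval, see \cite[Chapter 8]{Lu}. This solution can be continued as long as $\Lip(Ju)$ is bounded. Indeed, $\partial_tu$ is then bounded, so $Ju$ is H\"older in time by \eqref{interp}, and Schauder estimates for the differentiated equation bound all higher derivatives.\\

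\textbf{Step 2: Doubling of variables.} Let $u,u'$ be the smooth solutions associated with $(m,v)$ and $(m',v')$. We work on a time interval on which $\Lip(Ju),\Lip(Ju')\le3L$. Set $Y=Ju$, $b=D_pF$ and $\mathcal L=a:D^2+b\cdot D$, with coefficients evaluated at $(x,Y,m)$. Set also $\zeta_i=\partial_{i}(x,Y)$, so that $|\zeta_i|\le4L$. Differentiating the equation gives $(\partial_t-\mathcal L)Y=f$, where
\[
f=D_xF\ \text{ if }k=1,\qquad f=\Big(D_xF,\big(D^2F[\zeta_i,\zeta_j]\big)_{i,j}\Big)\ \text{ if }k=2.
\]
Primed quantities refer to $u'$ and are evaluated at a second point $x'$. Let $r>0$, $r\ge\dd(m,m')$, and define
\[
\phi=|Y-Y'|^2,\qquad\psi=|x-x'|^2+r^2,\qquad Z=DY\sigma,\qquad Z'=DY'\sigma'.
\]
Consider a point where $\phi\le8L^2\psi$. There, $(x,Y,m)$ and $(x',Y',m')$ are at distance at most $CL\sqrt\psi$. Hence $\sigma$, $b$, $D_xF$ and, if $k=2$, $D^2F$ differ from their primed versions by at most $CL\sqrt\psi$. We claim that
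\be\label{driver}
|f-f'|\le CL^3\sqrt\psi+CL|Z-Z'|.
\ee
This is clear if $k=1$. If $k=2$, the $(i,j)$ entry of $f-f'$ is
\[
(D^2F-D^2F')[\zeta_i',\zeta_j']+D^2F[\zeta_i-\zeta_i',\zeta_j]+D^2F[\zeta_i',\zeta_j-\zeta_j'].
\]
The first term is at most $CL^3\sqrt\psi$. For the other two, write
\[
\zeta_i-\zeta_i'=\big(0,D\partial_iu-D\partial_iu',\Xi_i\big),\qquad\Xi_i=D^2\partial_iu-D^2\partial_iu'.
\]
The middle component has size at most $\sqrt\phi$ and contributes $CL^2\sqrt\psi$. By \eqref{oleinik}, the last one contributes $CL\max_i|\Xi_i\sigma|$. Since third derivatives are symmetric, the entries of $\Xi_i\sigma$ are entries of $(DY-DY')\sigma$. Therefore
\[
|\Xi_i\sigma|\le|Z-Z'|+|DY'(\sigma-\sigma')|\le|Z-Z'|+CL^2\sqrt\psi,
\]
which proves \eqref{driver}.

We now introduce the degenerate elliptic operator
\[
\mathcal A=\begin{pmatrix}\sigma\\ \sigma'\end{pmatrix}\begin{pmatrix}\sigma\\ \sigma'\end{pmatrix}^T:D^2_{(x,x')}+b\cdot D_x+b'\cdot D_{x'}.
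\]
At the same point, \eqref{driver} and Young's inequality give
\begin{align*}
(\partial_t-\mathcal A)\phi&=2(Y-Y')\cdot(f-f')-2|Z-Z'|^2\le CL^4\psi,\\
\mathcal A\psi&=2|\sigma-\sigma'|^2+2(x-x')\cdot(b-b')\le CL^2\psi.
\end{align*}
Let $\lambda(t)=\lambda e^{C_0L^2t}$, for $t\le(\log2)/(C_0L^2)$, so that $L^2\le\lambda(t)\le8L^2$. Increasing $r$ slightly, we may assume that $\phi<\lambda\psi$ at $t=0$. The function $\phi-\lambda(t)\psi$ is invariant under diagonal translations by periods, and it tends to $-\infty$ with $|x-x'|$. If it ever vanishes, there is thus a first time and a point where it does. At this point
\[
0\le(\partial_t-\mathcal A)\big(\phi-\lambda(t)\psi\big)\le\big(CL^4+CL^2\lambda(t)-C_0L^2\lambda(t)\big)\psi.
\]
This is impossible for $C_0$ large, which proves (c) for $u,u'$.

Taking $u'=u$, $\lambda=4L^2$ and $r\downarrow0$, we get $\Lip(Ju(t))\le\sqrt8L<3L$. By continuity in $t$, $u$ exists and satisfies this bound on all of $[0,c/L^2]$, with $c=(\log2)/C_0$.\\

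\textbf{Step 3: Proof of (d).} We have
\[
(\partial_t-\mathcal L)\partial_lY=\partial_la:D^2Y+\partial_lb\cdot DY+\partial_lf,
\]
where $\partial_l$ is the total derivative in $x_l$. Let $\Theta^2=\sum_l|D\partial_lY\sigma|^2$. By \eqref{oleinik} and the symmetry of derivatives, as in Step 2, the right-hand side is at most $CL^3+CL\Theta$. Since $|f|\le CL^2$,
\[
(\partial_t-\mathcal L)\big(|Y|^2+|DY|^2\big)\le CL^4+CL^2\Theta-2\Theta^2\le CL^4.
\]
The maximum principle gives (d) for $u$.\\

\textbf{Step 4: Passage to the limit.} The quantities $\partial_tu$ and $\Lip(Ju)$ are bounded uniformly in $\eta$. By \eqref{interp} and the Arzel\`a--Ascoli theorem, $u$ and $Ju$ converge uniformly along a sequence $\eta\to0$. The limit solves the equation and inherits (c) and (d). The bound on $\partial_tu$ and \eqref{interp} give (b).

Finally, at a spatial maximum of the difference $u-u'$ of two solutions, we have $Du=Du'$ and, if $k=2$, $D^2u\le D^2u'$. Since $D_MF\ge0$, this yields (a), and hence uniqueness.
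\end{proof}

\subsection{The effect of the noise}
Let $\mathcal B_L$ be the set of continuous fields $W$ on $[0,T]\times\T^d\times\cP$ with $\Lip(W(t))\le2L$ and $|W|\le2c_dL$. For such $W$, the coefficients of $\xi$ in \eqref{sde} are bounded by $CL$ and are $CL$-Lipschitz.

Let $m_s,m'_s$ be the flows associated with $(W,t,m)$ and $(W',t,m')$, where $W,W'\in\mathcal B_L$. Choose an optimal coupling $(\xi_0,\xi'_0)$. We apply It\^o's formula to $|\xi_s-\xi'_s|^2$, use $\E\,\dd(m_s,m'_s)^2\le\E|\xi_s-\xi'_s|^2$, and conclude by Gr\"onwall's lemma that, for $h\le\min(t,1)$,
\be\label{flow}
\E\,\dd(m_h,m'_h)^2\le e^{CL^2h}\Big(\dd(m,m')^2+C\int_{t-h}^t\|W(s)-W'(s)\|_\infty^2ds\Big).
\ee
Also, $\E\,\dd(m_h,m)^2\le CL^2h$. We set
\[
\chi(x)=x+\sqrt2\,\gamma(x,m)\beta^0_h,\qquad\chi'(x)=x+\sqrt2\,\gamma(x,m')\beta^0_h.
\]

\begin{Lemma}\label{lem:Q}
Let $v$ be a bounded random element of $C^k(\T^d)$. Let $V$ be continuous on $\T^d\times\cP$, with $\Lip(JV)\le2L$.
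\begin{itemize}
\item[(a)] Let $\lambda\ge L^2$. Assume that $v$ and $v'=V(\cdot,m'_h)$ are almost surely $(\lambda,r)$-close, with $r$ random. If $\bar r^2\ge\max(\E r^2,\dd(m,m')^2)$, then $\E[v\circ\chi]$ and $\E[v'\circ\chi']$ are $(\lambda e^{CL^2h},\bar r)$-close.
\item[(b)] If $\cN(v)\le\Lambda$ almost surely, then $\cN(\E[v\circ\chi])\le(1+Ch)\Lambda$.
\item[(c)] $|\E\,V(\chi(x),m_h)-P^W_{t,t-h}V(x,m)|\le CL^3h^{3/2}$.
\end{itemize}
\end{Lemma}

\begin{proof}
(a) By the chain rule, $J(v\circ\chi)(x)=(I+A)Jv(\chi(x))$. Here $A$ is a linear map which is a polynomial in $\beta^0_h$ without constant term. By (A4), its coefficients are bounded Lipschitz functions of $(x,m)$. Let $A'$ be the corresponding map at $(x',m')$, and let $\psi=|x-x'|^2+\bar r^2$. Then
\[
|\E A|+\E|A|^2\le Ch,\qquad|\E(A-A')|\le Ch\sqrt\psi,\qquad\E|A-A'|^2\le Ch\psi.
\]
In particular $\E|e+A^Te|^2\le1+Ch$ for every unit vector $e$. Hence, for any random vector $\Upsilon$,
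\be\label{cs}
\big|\E[(I+A)\Upsilon]\big|\le(1+Ch)\big(\E|\Upsilon|^2\big)^{1/2}.
\ee
Set $Y=Jv(\chi(x))$, $Y'=Jv'(\chi'(x'))$ and $Y_0=JV(x',m')$. The quantity to be estimated is
\[
\E[(I+A)(Y-Y')]+\E[(A-A')(Y'-Y_0)]+\E[A-A']\,Y_0.
\]
We have
\[
\E|Y-Y'|^2\le\lambda\,\E\big[|\chi(x)-\chi'(x')|^2+r^2\big]\le\lambda(1+Ch)\psi,
\]
together with $\E|Y'-Y_0|^2\le CL^4h$ and $|Y_0|\le CL$. The sum is therefore at most $(1+Ch)\sqrt{\lambda\psi}+CL^2h\sqrt\psi$. This proves (a), because $\sqrt\lambda\ge L$.

(b) If $v$ is smooth, the pair $(Jv,DJv)$ transforms at almost every $x$ by a map $I+\tilde A$. Again $\tilde A$ is a polynomial in $\beta_h^0$ without constant term, now with bounded measurable coefficients. So \eqref{cs} holds for $\tilde A$ and gives (b). In general, we mollify $v$ and use the lower semicontinuity of $\cN$ for uniform convergence.

(c) The variable
\[
\Delta=X_h-\chi(x)=\sqrt2\int_0^h\big(\gamma(X_s,m_s)-\gamma(x,m)\big)d\beta^0_s
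\]
is centered, and $\E|\Delta|^2\le CL^2h^2$. The difference in (c) is therefore the absolute value of
\[
\E\int_0^1\big(D_xV(\chi(x)+\theta\Delta,m_h)-D_xV(x,m)\big)\cdot\Delta\,d\theta.
\]
We conclude by the Cauchy--Schwarz inequality.
\end{proof}

\subsection{The case of a prescribed population dynamics}
\begin{Prop}\label{prop:frozen}
Let $T\le c/L^2$ and $W\in\mathcal B_L$, and let $U_0$ be continuous with $\Lip(JU_0)\le L$. Then \eqref{duhamel} has a unique continuous solution on $[0,T]$ with $\Lip(JU(t))\le\sqrt2L$. If $U'$ is associated with another such pair $(W',U_0')$, then
\be\label{stab}
\|JU(t)-JU'(t)\|^2_\infty\le4\|JU_0-JU'_0\|_\infty^2+CL^2\int_0^t\|W(s)-W'(s)\|^2_\infty ds.
\ee
\end{Prop}

\begin{proof}
\textbf{Step 1: The scheme.} Let $h=T/N$ and $t_n=nh$. With $m_h$ given by \eqref{sde} for $t=t_{n+1}$, we define
\[
Q_nV(x,m)=\E\,V(\chi(x),m_h),\qquad\mathcal T_nV(\cdot,m)=S^m_h\big[Q_nV(\cdot,m)\big].
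\]
We set $U^h_0=U_0$ and $U^h_{n+1}=\mathcal T_nU^h_n$, and we define $U'^h_n$ in the same way from $(W',U'_0)$. Consider the property
\be\label{induction}
U^h_n(\cdot,m)\text{ and }U'^h_n(\cdot,m')\text{ are }\Big(\lambda_n,\sqrt{\dd(m,m')^2+\epsilon_n^2}\Big)\text{-close for all }m,m'.
\ee
We apply Lemma \ref{lem:Q}(a) with $r^2=\dd(m_h,m'_h)^2+\epsilon_n^2$, then \eqref{flow}, and then Lemma \ref{lem:S}(c). This shows that \eqref{induction} passes from $n$ to $n+1$, with
\[
\lambda_{n+1}=\lambda_ne^{C_1L^2h},\qquad\epsilon^2_{n+1}=\epsilon_n^2+C\int_{t_n}^{t_{n+1}}\|W-W'\|_\infty^2ds.
\]
The argument is valid as long as $L^2\le\lambda_n\le\lambda_{n+1}\le4L^2$ and the Lipschitz constants involved are at most $2L$. We choose $c$ so that $e^{C_1L^2T}\le2$.

First compare the scheme with itself, with $\lambda_0=L^2$ and $\epsilon_0=0$. By induction, the scheme is well defined, and $JU^h_n$ and $JQ_nU^h_n$ are $\sqrt2L$-Lipschitz. The $U_n^h$ are continuous by Lemma \ref{lem:S}(a). Next compare the two schemes, with $\lambda_0=2L^2$ and $\epsilon_0=\|JU_0-JU_0'\|_\infty/L$. Taking $x=x'$ and $m=m'$ in \eqref{induction} gives \eqref{stab} for $U^h_n$ and $U'^h_n$.\\

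\textbf{Step 2: Existence.} Write $P$ for $P^W$. By Lemmas \ref{lem:S}(b) and \ref{lem:Q}(c),
\[
U^h_{n+1}=P_{t_{n+1},t_n}U^h_n+hF[U^h_{n+1}]+o(h),
\]
uniformly in $(n,x,m)$. Since $P$ is a contraction for $\|\cdot\|_\infty$, the flow property gives
\be\label{discrete}
U^h_n=P_{t_n,0}U_0+h\sum_{j=1}^nP_{t_n,t_j}F[U^h_j]+o(1).
\ee
The functions $U_0$ and $F[U^h_j]$ are uniformly bounded and have a common concave modulus of continuity $\omega$. Let $V$ have modulus $\omega$. By \eqref{flow}, its analogue for $X$, and Jensen's inequality, $P_{t,s}V$ has modulus $\omega(C\,\cdot)$, and $\|P_{t,s}V-V\|_\infty\le\omega(CL\sqrt{t-s})$. With the flow property, this shows that the maps $(t,s,x,m)\mapsto P_{t,s}V(x,m)$ are equicontinuous.

Up to $o(1)$, the right-hand side of \eqref{discrete} is thus the value at $t_n$ of a bounded equicontinuous family of functions of $(t,x,m)$. Along a subsequence, $\max_n\|U^h_n-U(t_n)\|_\infty\to0$ for some continuous $U$. This limit satisfies $\Lip(JU(t))\le\sqrt2L$, and $\max_n\|JU^h_n-JU(t_n)\|_\infty\to0$ by \eqref{interp}. Passing to the limit in \eqref{discrete} gives \eqref{duhamel}.\\

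\textbf{Step 3: Uniqueness.} Let $U$ be any solution as in the statement. By \eqref{duhamel}, the flow property, the uniform continuity of $F[U]$ and Lemma \ref{lem:Q}(c),
\be\label{onestep}
U(t_{n+1})=Q_nU(t_n)+hF[U(t_{n+1})]+o(h).
\ee
As in Step 1, $\Lip(JQ_nU(t_n))\le2L$. By \eqref{onestep} and \eqref{interp}, $F[U(t_{n+1})]-F[Q_nU(t_n)]\to0$ uniformly. Lemma \ref{lem:S}(b) then gives $U(t_{n+1})=\mathcal T_nU(t_n)+o(h)$.

By Lemma \ref{lem:S}(a), $\mathcal T_n$ does not increase distances for $\|\cdot\|_\infty$. Hence $\max_n\|U^h_n-U(t_n)\|_\infty\to0$. This proves uniqueness and the convergence of the whole scheme, and \eqref{stab} follows from Step 1.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}
Let $L\ge\max(1,\Lip(JU_0))$. The set $\mathcal B_L$ is complete for $\|\cdot\|_\infty$, and Proposition \ref{prop:frozen} defines a map $W\mapsto JU$ from $\mathcal B_L$ into itself. By \eqref{stab}, this map is a contraction if $T\le T_L:=c/L^2$, after decreasing $c$. Its fixed point gives a Lipschitz solution on $[0,T_L]$. We may take $T_L$ nonincreasing in $L$.

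By the flow property, $U$ is a Lipschitz solution if and only if it is one on $[0,s]$ and $U(s+\cdot)$ is one with initial condition $U(s)$. Let $U,U'$ be as in the last item of the theorem, with $L\geq1$. On each time interval of length at most $T_L$, they are the solutions given by Proposition \ref{prop:frozen} for $W=JU$ and $W'=JU'$. The last item follows from \eqref{stab} and Gr\"onwall's lemma.

If $U(0)=U'(0)$, we obtain $JU=JU'$, and then $U=U'$ by \eqref{duhamel}. Lipschitz solutions can therefore be glued into a maximal one, defined on $[0,T^c)$.

Finally, let $t<T^c$ and $L(t)=\max(1,\Lip(JU(t)))$. Restarting from $U(t)$ shows that $T^c-t\ge T_{L(t)}$. If $T^c<\infty$, this forces $L(t)\to\infty$. If $c$ does not depend on $L$, it gives \eqref{rate}.\qed

\section{Return to the game}\label{sec:game}
\subsection{Setting and result}
We now take $k=2$. Let $\mathsf A$ be a compact metric space of actions. Let $b,\varsigma,\ell$ be continuous on $\T^d\times\mathsf A\times\cP$, with $b$ and $\varsigma$ uniformly Lipschitz in $x$. We assume that
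\[
F(x,p,M,m)=\min_{\alpha\in\mathsf A}\big\{\ell+b\cdot p+\varsigma\varsigma^T:M\big\},
\]
and that the minimum is attained at a unique point $\hat\alpha(x,q,m)$, which is then continuous. We denote by $G(x,\alpha,q,m)\ge0$ the expression in braces minus $F$. We take $B=b(x,\hat\alpha,m)$, $\Sigma=\varsigma(x,\hat\alpha,m)$ and $\Gamma=\gamma$.

Let $(\cF^0_s)$ be any filtration for which $\beta^0$ is a Brownian motion and which is independent of $(\xi_0,\beta)$. Controls are progressively measurable for the filtration $(\cF_s)$ generated by $(\cF^0_s)$, $\xi_0$ and $\beta$. Fix a horizon $t$. Given a continuous $(\cF^0_s)$-adapted flow $\mu$ in $\cP$, a control $\alpha$ has state and cost
\begin{gather*}
d\xi^\alpha_s=b(\xi^\alpha_s,\alpha_s,\mu_s)ds+\sqrt2\,\varsigma(\xi^\alpha_s,\alpha_s,\mu_s)d\beta_s+\sqrt2\,\gamma(\xi^\alpha_s,\mu_s)d\beta^0_s,\qquad\xi^\alpha_0=\xi_0,\\
\E\Big[\int_0^t\ell(\xi^\alpha_s,\alpha_s,\mu_s)ds+U_0(\xi^\alpha_t,\mu_t)\Big].
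\end{gather*}
The pair $(\alpha,\mu)$ is an equilibrium if $\alpha$ minimizes this cost and $\mu_s=\mathrm{Law}(\xi_s^\alpha|\cF^0_t)$ for all $s$.

\begin{Theorem}\label{thm:game}
Under the assumptions of Theorem \ref{thm:main}, let $t<T^c$ and let $\xi_0$ have law $m$.
\begin{itemize}
\item Let $(\xi_s,m_s)$ solve \eqref{sde} with $W=JU$. Then $\alpha_s=\hat\alpha(\xi_s,JU(t-s,\xi_s,m_s),m_s)$ and $(m_s)$ form an equilibrium, whose cost is $\int U(t,x,m)\,m(dx)$.
\item There is no other equilibrium, up to null sets.
\end{itemize}
\end{Theorem}

\begin{Rem}
Take $d=1$, $\mathsf A=[0,1]$, $b=0$, $\varsigma=\alpha$ and $\ell=\int_0^\alpha2s\operatorname{artanh}s\,ds+f(x,m)$, with $\Lip(D_x^2f)<\infty$ and $f$ continuous. Then $\hat\alpha=\tanh(\max(-M,0))$ and (A1)--(A3) hold. In this game, players turn their noise off wherever the value function is convex.
\end{Rem}

\subsection{A discrete verification formula}
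In the rest of this section, constants may depend on all the data and on $U$. Let $\mu$ be a flow with $\E\,\dd(\mu_s,\mu_{s'})^2\le C|s-s'|$, as is the case in any equilibrium. Fix $s_0<t$, and set
\[
h=\frac{t-s_0}N,\qquad s_n=s_0+nh,\qquad\chi_n(x)=x+\sqrt2\,\gamma(x,\mu_{s_n})(\beta^0_{s_{n+1}}-\beta^0_{s_n}).
\]

\begin{Lemma}\label{lem:verif}
For each $N$, let $u_0,\dots,u_N$ be random functions with $u_n$ measurable for $\cF^0_{s_n}$. Assume that $\|u_n\|_\infty+\Lip(Ju_n)\le C$ and that, with a uniform remainder,
\be\label{dpp}
u_n=\E[u_{n+1}\circ\chi_n|\cF^0_{s_n}]+hF(\cdot,Ju_n,\mu_{s_n})+o(h).
\ee
Then, uniformly over controls $\alpha$, and with $\xi=\xi^\alpha$,
\[
\E\Big[\int_{s_0}^t\ell\,ds+u_N(\xi_t)\Big]=\E\Big[u_0(\xi_{s_0})+\sum_{n<N}\int_{s_n}^{s_{n+1}}G\big(\xi_{s_n},\alpha_s,Ju_n(\xi_{s_n}),\mu_{s_n}\big)ds\Big]+o(1).
\]
\end{Lemma}

\begin{proof}
By \eqref{dpp}, $\|\E[u_{n+1}|\cF^0_{s_n}]-u_n\|_\infty\le C\sqrt h$. Hence
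\[
\E\|u_{n+1}-u_n\|_{L^2}^2\le\E\|u_{n+1}\|^2_{L^2}-\E\|u_n\|_{L^2}^2+C\sqrt h,
\]
and $h\sum_n\E\|u_{n+1}-u_n\|^2_{L^2}\to0$. By \eqref{interp}, the numbers $e_n=(\E\|Ju_{n+1}-Ju_n\|_\infty^2)^{1/2}$ then satisfy $h\sum_ne_n\to0$.

Write $\xi_{s_{n+1}}-\chi_n(\xi_{s_n})=\Delta_1+\Delta_2+\Delta_3$, where the following integrals are taken over $[s_n,s_{n+1}]$:
\[
\Delta_1=\int b\,ds,\qquad\Delta_2=\sqrt2\int\varsigma\,d\beta_s,\qquad\Delta_3=\sqrt2\int\big(\gamma(\xi_s,\mu_s)-\gamma(\xi_{s_n},\mu_{s_n})\big)d\beta^0_s.
\]
In $L^4(\Omega)$, $\Delta_1$ is $O(h)$ and $\Delta_2,\Delta_3$ are $O(\sqrt h)$. In $L^2(\Omega)$, $\Delta_3$ is $O(h)$.

We expand $u_{n+1}$ to second order at $\chi_n(\xi_{s_n})$, with a remainder $O(h^{3/2})$ in expectation. The term $Du_{n+1}(\chi_n(\xi_{s_n}))\cdot\Delta_2$ is centered, because $\beta$ remains a Brownian motion for $(\cF_s\vee\cF^0_t)$. In the other terms we replace $Ju_{n+1}(\chi_n(\xi_{s_n}))$ by $Ju_n(\xi_{s_n})$, at a cost $Ch(\sqrt h+e_n)$. The term $Du_n(\xi_{s_n})\cdot\Delta_3$ is then centered too. We obtain
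\begin{multline*}
\E\big[u_{n+1}(\xi_{s_{n+1}})-u_{n+1}(\chi_n(\xi_{s_n}))\big]\\
=\E\int_{s_n}^{s_{n+1}}\big(b\cdot Du_n(\xi_{s_n})+\varsigma\varsigma^T:D^2u_n(\xi_{s_n})\big)ds+O\big(h^{3/2}+he_n\big).
\end{multline*}
For $\cF^0_t$-measurable variables, conditioning on $\cF_{s_n}$ or on $\cF^0_{s_n}$ is the same. So \eqref{dpp} gives
\[
\E\,u_{n+1}(\chi_n(\xi_{s_n}))=\E\big[u_n(\xi_{s_n})-hF(\xi_{s_n},Ju_n(\xi_{s_n}),\mu_{s_n})\big]+o(h).
\]
It remains to sum over $n$ and to use the uniform continuity of $b,\varsigma,\ell$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:game}}
Choose $L\ge1$ larger than $\Lip(JU(s))$ and $\cN(U(s,\cdot,m'))$ for all $s\le t$ and $m'\in\cP$.\\

\textbf{Step 1: Existence.} Assume that on $[s_0,t]$, $\mu$ is the flow generated by $W=JU$ as in \eqref{sde}. Then $u_n=U(t-s_n,\cdot,\mu_{s_n})$ satisfies \eqref{dpp}, by the Markov property and \eqref{onestep}, whose proof does not require a short time interval. Letting $h\to0$ in Lemma \ref{lem:verif}, we get, for every control,
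\begin{multline}\label{verif}
\E\Big[\int_{s_0}^t\ell\,ds+U_0(\xi^\alpha_t,\mu_t)\Big]\\
=\E\Big[U(t-s_0,\xi^\alpha_{s_0},\mu_{s_0})+\int_{s_0}^tG\big(\xi^\alpha_s,\alpha_s,JU(t-s,\xi^\alpha_s,\mu_s),\mu_s\big)ds\Big].
\end{multline}
Since $G\ge0$ and $G$ vanishes at $\hat\alpha$, the case $s_0=0$ proves the first item.\\

\textbf{Step 2: The scheme along an arbitrary equilibrium.} Let $(\alpha,\mu)$ be an equilibrium, with state $\xi$. Let $s_0=t-\tau$, where $\tau\le t$ is small in terms of $L$ and the data. Define
\[
u_N=U_0(\cdot,\mu_t),\qquad u_n=S_h^{\mu_{s_n}}\E[u_{n+1}\circ\chi_n|\cF^0_{s_n}].
\]
By Lemma \ref{lem:S}(d) and the conditional form of Lemma \ref{lem:Q}(b), $\cN$ stays below $2L$ along this recursion if $\tau$ is small. So the $u_n$ are well defined, and they satisfy \eqref{dpp} by Lemma \ref{lem:S}(b).

Consider the control which equals $\alpha$ before $s_0$ and which plays $\hat\alpha(y,Ju_n(y),\mu_{s_n})$ on $[s_n,s_{n+1})$, where $y$ is its own state at time $s_n$. For this control, the sum in Lemma \ref{lem:verif} vanishes. Since $\alpha$ is optimal, the expectation of the sum associated with $\alpha$ tends to $0$. Write $n=n(s)$ for the index such that $s\in[s_n,s_{n+1})$. By compactness and the uniqueness of the minimizer,
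\be\label{nearopt}
\operatorname{dist}\big(\alpha_s,\hat\alpha(\xi_{s_n},Ju_n(\xi_{s_n}),\mu_{s_n})\big)\to0\quad\text{in measure on }[s_0,t]\times\Omega.
\ee

\textbf{Step 3: Comparison with the Lipschitz solution.} Let $(\xi',\mu')$ be the state and the flow generated by $W=JU$ on $[s_0,t]$, with $\xi'_{s_0}=\xi_{s_0}$. Set
\[
\delta=\sup_{s_0\le s\le t}\dd(\mu_s,\mu'_s),\qquad r_n^2=\E[\delta^2|\cF^0_{s_n}]\ge\dd(\mu_{s_n},\mu'_{s_n})^2.
\]
Let $U^h$ be the scheme of Proposition \ref{prop:frozen} for $W=JU$ on $[0,\tau]$. By the Markov property, the functions $u'_n=U^h_{N-n}(\cdot,\mu'_{s_n})$ satisfy the recursion of Step 2 with $\mu'$ in place of $\mu$.

The functions $u_N,u'_N$ are $(L^2,r_N)$-close. We apply Lemma \ref{lem:Q}(a) conditionally on $\cF^0_{s_n}$, and then Lemma \ref{lem:S}(c). By backward induction, $u_n$ and $u'_n$ are $(4L^2,r_n)$-close if $\tau$ is small. In particular,
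\be\label{compar}
\E\|Ju_n-Ju'_n\|_\infty^2\le4L^2\,\E\delta^2.
\ee
Let $h\to0$. By \eqref{nearopt}, \eqref{compar}, (A3) and the convergence of $JU^h$ to $JU$,
\[
\E\int_{s_0}^t\big|b(\xi_s,\alpha_s,\mu_s)-B(\xi_s,JU(t-s,\xi_s,\mu'_s),\mu_s)\big|^2ds\le C\tau\,\E\delta^2.
\]
The same bound holds for $\varsigma$ and $\Sigma$. Doob's inequality and Gr\"onwall's lemma now give
\[
\E\delta^2\le\E\sup_{s_0\le s\le t}|\xi_s-\xi'_s|^2\le C\tau\,\E\delta^2.
\]
If $C\tau<1$, then $\mu=\mu'$ on $[s_0,t]$. By \eqref{nearopt} and \eqref{compar}, $\alpha_s=\hat\alpha(\xi_s,JU(t-s,\xi_s,\mu_s),\mu_s)$ almost everywhere on this interval.\\

\textbf{Step 4: Iteration.} We may now use \eqref{verif} on $[s_0,t]$. We apply it to $\alpha$, and to any control on $[0,s_0]$ continued by the feedback $\hat\alpha$. This shows that the restriction of $(\alpha,\mu)$ to $[0,s_0]$ is an equilibrium for the terminal cost $U(\tau)$. The admissible size of $\tau$ depends only on $L$ and the data, so finitely many iterations complete the proof.\qed

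\section{Optimality and further comments}\label{sec:com}
In the first two subsections, $k=2$ and $B=\Gamma=\gamma=0$, and $\Sigma$ is not tied to $F$. We use the function
\[
\rho(m)=\Big(\int(1-\cos y_1)\,m(dy)\Big)^{1/2}.
\]
It is Lipschitz for $\dd$, being the $L^2(m)$ norm of $\sqrt2\,|\sin(y_1/2)|$.

\subsection{The blow-up rate}
\begin{Prop}
Let $d=1$, $F=0$, $\Sigma=\sqrt{p^2+M^2}$ and $U_0=\rho(m)\sin x$. Then $T^c=1$, and $\sqrt{1-t}\,\Lip(JU(t))$ stays between two positive constants. The exponent in \eqref{rate} is thus optimal.
\end{Prop}
\begin{proof}
For $t<1$, the function $g_t(r)=1-(1-r)e^{tr}$ is an increasing convex bijection of $[0,\infty)$, with $g_t'(0)=1-t$. Define $\theta=\theta(t,m)\in[0,\sqrt2]$ by $g_t(\theta^2)=\rho(m)^2$. By convexity,
\[
\frac{\partial\theta}{\partial\rho}=\frac{\sqrt{g_t(\theta^2)/\theta^2}}{g_t'(\theta^2)}\le g_t'(\theta^2)^{-1/2}\le(1-t)^{-1/2},
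\]
with equality in the limit $\rho\to0$. Hence $U=\theta(t,m)\sin x$ satisfies the announced bounds. For the lower one, compare $\delta_0$ with $\delta_y$ and let $y\to0$.

For this function $U$, we have $\Sigma=\theta$. Let $m_s$ be the law of $\xi_0+\sqrt2\,\theta(t,m)\beta_s$. Then $1-\rho(m_s)^2=e^{-s\theta^2}(1-\rho(m)^2)$, so that $\theta(t-s,m_s)=\theta(t,m)$. Thus $(m_s)$ solves \eqref{sde} and $U(t,x,m)=U_0(x,m_t)$, which is \eqref{duhamel}.
\end{proof}

\subsection{The regularity assumptions}
When $F=0$, the characteristics of \eqref{ME} with horizon $t$ solve
\be\label{fb}
\partial_sm=\sum_{i,j}\partial_{ij}\big((\Sigma\Sigma^T)_{ij}(x,Ju,m)\,m\big)\ \text{ on }(0,t),\qquad u=U_0(\cdot,m_t).
\ee

\begin{Prop}
Let $d=2$ and $F=0$. In each of the following cases, there are data for which \eqref{fb} has, for every $t>0$, two solutions starting from $\delta_0$ with different $u$.
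\begin{itemize}
\item $\Sigma$ and $D_xU_0$ are Lipschitz, and $D^2_xU_0$ is H\"older of a prescribed exponent $\theta<1$.
\item $JU_0$ and $\Sigma\Sigma^T$ are Lipschitz, but $\Sigma$ is not.
\end{itemize}
\end{Prop}
\begin{proof}
Let $\varphi\in C^{2,\theta}(\T)$ satisfy $\varphi''(r)=r^\theta$ on $[0,2]$. Take $U_0=\varphi(x_2+\rho(m))$ and $\Sigma=|M_{22}|^{a}e_1$. The first case is $a=1$, $\theta<1$, and the second is $a=1/2$, $\theta=1$.

The law of $\sqrt2\,r^{a\theta}\beta_se_1$ solves \eqref{fb} whenever $r^2=1-\exp(-tr^{2a\theta})$, and then $\rho(m_t)=r$. Since $a\theta<1$, this equation has the root $0$ and a root in $(0,1)$.
\end{proof}

Nor can (A2) be replaced by $D_MF\ge0$. Take $d=1$, $\Sigma=0$, $F=\rho(m)M$, and $U_0\in C^{2,1}(\T)$ with $U_0''(x)=|x|$ near $0$. A Lipschitz solution would be equal to $e^{t\rho(m)\Delta}U_0$. But then $D^2_xU(t,0,m)$ would be of order $\sqrt{t\rho(m)}$ near $m=\delta_0$, and this is not Lipschitz.

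\subsection{Control on the volatility of the common noise}
One would like the same results when all three coefficients of the dynamics are controlled. This is false, even for smooth data. The mechanism is the familiar obstruction for forward-backward equations whose volatility depends on the martingale integrand, see \cite{MY}.

Let $d=1$. Let $\varphi$ be smooth and periodic, with $\varphi(x)=x$ on $[-1,1]$ and $|\varphi(x)|\le|x|$. Let $g$ be smooth, with $g(r)=r$ for $|r|\le\epsilon\le1$ and $\|g\|_\infty\|\varphi''\|_\infty\le1/2$. Set $U_0(x,m)=-\varphi(x)\,g(\int\varphi\,dm)$. All players start at $0$ and use square integrable controls adapted to $\beta^0$, with dynamics and cost
\[
dX^\alpha_s=(\nu+\alpha_s)\,d\beta^0_s,\qquad\E\Big[\frac12\int_0^t\alpha_s^2\,ds+U_0(X^\alpha_t,\mu_t)\Big].
\]
The problem of each player is strictly convex. A control $\alpha$ is an equilibrium if it is optimal against $\mu_s=\delta_{X^\alpha_s}$.

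\begin{Prop}
If $\nu=0$, then for every $t>0$ there is a continuum of equilibria with $|\alpha|\le1$ and pairwise different costs. If $\nu=1$, every equilibrium satisfies $1+\|\alpha\|_\infty\ge ct^{-1/4}$. In particular, no bounded feedback gives equilibria for all small horizons.
\end{Prop}
\begin{proof}
Let $\nu=0$, and let $\tau$ be the exit time of $\beta^0$ from $[-\epsilon,\epsilon]$. Take $\alpha_s=a\mathbf 1_{s\le\tau}$ with $a\in[0,1]$, and write $X=X^\alpha_t$. A control $\alpha'$ with terminal state $X'$ costs
\[
\E\big[\tfrac12X'^2-\varphi(X')X\big]\ge\E\big[\tfrac12\varphi(X')^2-\varphi(X')X\big]\ge-\tfrac12\E X^2,
\]
with equality for $\alpha'=\alpha$. So $\alpha$ is an equilibrium, of cost $-\frac12a^2\E[t\wedge\tau]$.

Let $\nu=1$, let $\alpha$ be an equilibrium, and write $X=X_t^\alpha$. Perturbing $\alpha$ by constants gives
\[
\E\int_0^t\alpha_sds=\E\big[\varphi'(X)g(\varphi(X))\beta^0_t\big].
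\]
On the other hand, $\E[X\beta^0_t]=t+\E\int_0^t\alpha_sds$. The function $x-\varphi'(x)g(\varphi(x))$ vanishes near $0$, so it is bounded by $Cx^2$. Hence
\[
t\le C\,\E\big[X^2|\beta^0_t|\big]\le C(1+\|\alpha\|_\infty)^2t^{3/2}.\qedhere
\]
\end{proof}

A theory for controlled common noise therefore needs a smallness or monotonicity condition, even in short time, and we do not develop one here. We also leave aside nonlinearities less regular than in (A1), such as those of bang-bang controls, and conditions ensuring that $T^c=\infty$.

\begin{thebibliography}{99}

\bibitem{BLL} C. Bertucci, J.-M. Lasry and P.-L. Lions. On Lipschitz solutions of mean field games master equations. \emph{J. Funct. Anal.} 287, 2024. Section numbers refer to the arXiv preprint of 2023.

\bibitem{BM} C. Bertucci and C. Meynard. A study of common noise in mean field games. arXiv:2412.12741, 2024.

\bibitem{CCP} P. Cardaliaguet, M. Cirant and A. Porretta. Splitting methods and short time existence for the master equations in mean field games. \emph{J. Eur. Math. Soc.} 25:1823--1918, 2023.

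\bibitem{CDLL} P. Cardaliaguet, F. Delarue, J.-M. Lasry and P.-L. Lions. \emph{The Master Equation and the Convergence Problem in Mean Field Games}. Princeton University Press, 2019.

\bibitem{CD} R. Carmona and F. Delarue. \emph{Probabilistic Theory of Mean Field Games with Applications II}. Springer, 2018.

\bibitem{CJK} I. Chowdhury, E. R. Jakobsen and M. Krupski. On fully nonlinear parabolic mean field games with nonlocal and local diffusions. \emph{SIAM J. Math. Anal.} 56, 2024.

\bibitem{IL} H. Ishii and P.-L. Lions. Viscosity solutions of fully nonlinear second-order elliptic partial differential equations. \emph{J. Differential Equations} 83:26--78, 1990.

\bibitem{JT} J. Jackson and L. Tangpi. Quantitative convergence for displacement monotone mean field games with controlled volatility. \emph{Math. Oper. Res.} 49, 2024.

\bibitem{LL} J.-M. Lasry and P.-L. Lions. Mean field games. \emph{Jpn. J. Math.} 2:229--260, 2007.

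\bibitem{Lu} A. Lunardi. \emph{Analytic Semigroups and Optimal Regularity in Parabolic Problems}. Birkh\"auser, 1995.

\bibitem{MY} J. Ma and J. Yong. \emph{Forward-Backward Stochastic Differential Equations and their Applications}. Lecture Notes in Mathematics 1702, Springer, 1999.

\bibitem{Me} C. Meynard. Lipschitz solutions to mean field games with a major player and applications. arXiv:2603.15204, 2026.

\bibitem{MZZ1} C. Mou, J. Zhang and J. Zhou. Second-order monotonicity conditions and mean field games with volatility control. arXiv:2503.10097, 2025.

\bibitem{MZZ2} C. Mou, J. Zhang and J. Zhou. Local well-posedness of general mean field game master equations. arXiv:2606.29132, 2026.

\bibitem{OR} O. A. Oleinik and E. V. Radkevich. \emph{Second Order Equations with Nonnegative Characteristic Form}. Plenum Press, 1973.

\bibitem{PW} H. Pham and X. Wei. Dynamic programming for optimal control of stochastic McKean--Vlasov dynamics. \emph{SIAM J. Control Optim.} 55:1069--1101, 2017.

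\bibitem{SV} D. W. Stroock and S. R. S. Varadhan. \emph{Multidimensional Diffusion Processes}. Springer, 1979.

\end{thebibliography}
\end{document}
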